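\documentclass{amsart}
\usepackage{amsmath,amssymb,booktabs,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{The Strong Slope Conjecture for Mazur doubles via a norm estimate and plumbing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Baker, Motegi and Takata states that, under hypotheses on the degree of the
colored Jones polynomial, the Slope Conjecture and the Strong Slope Conjecture pass from a knot
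to its Mazur double. We give a short proof for companions whose Jones slopes exceed $-1$. No knot
with a negative Jones slope is known, and conjecturally none exists. One estimate of an operator
norm replaces all computations with $6j$--symbols, and a plumbing construction replaces the
classification of surfaces in two-bridge link exteriors. For Jones slopes at most $-1$ the
original argument has a gap. In that range we correct the degree formula, and we prove the
theorem only under an additional hypothesis that controls cancellation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a knot $K\subset S^3$, let $J_{K,n}(q)$ be its colored Jones polynomial. We normalize it so
that the unknot has value $[n]=(q^{n/2}-q^{-n/2})/(q^{1/2}-q^{-1/2})$ and $J_{K,2}/[2]$ is the
Jones polynomial. By \cite{GL,Gdeg}, for large $n$ the maximum degree $d_+[J_{K,n}]$ equals
\[
\delta_K(n)=a(n)n^2+b(n)n+c(n),
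\]
where $a,b,c$ are periodic and rational valued. The numbers $4a(n)$ are the \emph{Jones slopes}
of $K$.

A properly embedded surface, not necessarily connected, is \emph{essential} if its components
are orientable, incompressible and boundary-incompressible. The slopes of the boundaries of
essential surfaces in the exterior $E(K)$ are the \emph{boundary slopes} of $K$. If $F$ has slope
$p/r$ in lowest terms, with $r>0$, then $\partial F$ meets a meridian in $r|\partial F|$ points.
We call this the number of \emph{sheets} of $F$.

\begin{conjecture}[Slope Conjecture \cite{Gslope}]
The Jones slopes of a knot are among its boundary slopes.
\end{conjecture}

Say that $K$ \emph{satisfies $SS(n)$} if $E(K)$ contains an essential surface of slope $4a(n)$
whose Euler characteristic is $2b(n)$ times its number of sheets.

\begin{conjecture}[Strong Slope Conjecture \cite{KT}, in the form used in \cite{BMT}]
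Each Jones slope of $K$ equals $4a(n)$ for some $n$ such that $K$ satisfies $SS(n)$.
\end{conjecture}

Both conjectures hold for adequate knots and torus knots \cite{FKP,Gslope,KT}. Their behavior
under cabling, connected sum and Whitehead doubling is studied in \cite{KT,BMTc,BMTw}.

\subsection{Main results}

Let $M(K)$ be the Mazur double of $K$; the pattern is described in
Subsection~\ref{sub:pattern}. Baker, Motegi and Takata \cite{BMT} work under the following
hypothesis, where $a_i=a(i)$ and $b_i=b(i)$.
\begin{itemize}
\item[(H)] $\delta_K$ has period at most $2$, and for $i=1,2$ we have $b_i\le0$ and
$(a_i,b_i)\ne(0,0)$.
\end{itemize}
Their main theorem \cite[Theorem~1.5]{BMT} asserts that under (H) the Slope Conjecture passes
from $K$ to $M(K)$, and that the Strong Slope Conjecture does so when also $a_i\ge-\frac14$.
We give a short proof of the following.

\begin{theorem}\label{thm:main}
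Suppose that $K$ satisfies \textup{(H)} and that $a_i>-\frac14$ for $i=1,2$.
\begin{enumerate}
\item The Slope Conjecture for $K$ implies the Slope Conjecture for $M(K)$.
\item The Strong Slope Conjecture for $K$ implies the Strong Slope Conjecture for $M(K)$.
\end{enumerate}
\end{theorem}

To our knowledge no knot with $a_i<0$ has been found, and \cite[Conjecture~1.14]{BMT} predicts
that there is none. The application to iterated satellites in \cite[Corollary~1.9]{BMT} involves
only companions with $a_i\ge0$.

The remaining range $a_i\le-\frac14$ is not established by the argument of \cite{BMT}. That
argument overlooks a constraint on the summation indices, and its degree formula is false for
any knot satisfying (H) with $a_i<-\frac14$; see Remark~\ref{rem:gap}. Our method gives the
following in this range.

\begin{theorem}\label{thm:low}
Suppose that $K$ satisfies \textup{(H)}. For each $i$ with $a_i\le-\frac14$, assume one of the
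following.
\begin{itemize}
\item[(a)] $2b_ir_i\notin\Z$, where $r_i$ is the denominator of $4a_i$.
\item[(b)] $a_i<-\frac14$, and the quadratic coefficient of $\delta_{M(K)}(n)$ is the same for
all $n\equiv i\pmod 2$.
\end{itemize}
Then both conclusions of Theorem~\ref{thm:main} hold.
\end{theorem}

We do not know how to remove the assumption ``(a) or (b)''. \emph{To this extent we fall short
of the literal statement of \cite[Theorem~1.5]{BMT}.} For the Strong Slope Conjecture, the only
case of that statement left open is $a_i=-\frac14$ with $2b_i\in\Z$. For the Slope Conjecture,
there also remains the case in which $a_i<-\frac14$ and $M(K)$ has two different Jones slopes on
the parity class of $i$. We do not treat the results of \cite{BMT} on minimum degrees and
crossing numbers.

\subsection{The method and earlier work}

As in \cite{KT,BMT}, we find a unique term of top degree in a satellite formula, and we glue a
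surface in $E(K)$ to a surface in the exterior of the pattern. Both halves are governed by the
three functions in Table~\ref{tab}. Its last row is needed only for Theorem~\ref{thm:low}.

\begin{table}[ht]
\caption{The weight $w$, the new slope $\sigma$, and the Euler characteristic term $\eta$.}
\label{tab}
\begin{tabular}{cccc}
\toprule
$s$ & $w(s)$ & $\sigma(s)$ & $\eta(s)$\\
\midrule
$s>0$ & $3$ & $9s$ & $6s+2$\\
$-1<s\le0$ & $1$ & $s$ & $2$\\
$s\le-1$ & $-1/(2s+1)$ & $(w(s)-3)/2$ & $(w(s)+3)/2$\\
\bottomrule
\end{tabular}
\end{table}

In \cite{BMT} the degree is extracted, in four cases, from a triple sum whose terms contain two
$6j$--symbols. We take $q$ to be a large real number, so that tangles act on Hilbert spaces. The
clasp of the pattern is then nearly a scalar, and the degree can be read from a single sum.
Positivity of the skein category at such $q$ is classical, and it was used to bound skein
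evaluations in \cite{BFK}. That one fusion channel of a twist region controls the extreme terms
is a familiar principle; see \cite{EHS,Lee}.

The surfaces in \cite{BMT} come from the Floyd--Hatcher classification \cite{FH} and the slope
algorithm of Hoste and Shanahan \cite{HS}. We obtain ours by attaching twisted bands to explicit
surfaces in a graph manifold. They have the slopes and Euler characteristics of the families
$\gamma_1,\gamma_2,\gamma_3$ of \cite[Table~4.1]{BMT}. Lemma~\ref{lem:plumb} is a many-sheeted
version of a special case of the theorem of Gabai \cite{Gab} and Ozawa \cite{Oz} on Murasugi
sums, and we prove it by the classical wave argument. No result of \cite{BMT} is used in the
proofs.

\section{Colored Jones polynomials of Mazur doubles}

\subsection{The pattern}\label{sub:pattern}

Let $V=\{|z|\le8\}\times\R/2\pi\Z$ be a standard solid torus in $S^3$, with right-handed
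coordinates $(x,y,\theta)$, where $z=x+\ii y$. Put
\[
k_1=\{z=-5\},\qquad k_2=\{z^2=e^{-\ii\theta}\},\qquad \tau=[-5,-1]\times\{0\}.
\]
We draw diagrams by projecting along the $y$--direction. Then $k_1\cup k_2$ is a closed
$3$--braid with one left-handed crossing, between its last two strands. In $S^3$ we have
$\lk(k_1,k_2)=0$.

The \emph{Mazur pattern} $k$ is the band sum of $k_1$ and $k_2$ along a band $B$ with core
$\tau$ that has one right-handed full twist relative to the blackboard. Its diagram consists of
a clasp on the first two strands and a crossing on the last two. All three crossings are
negative, which is the chirality used in \cite{BMT}. The knot $M(K)$ is the image of $k$ under
the orientation preserving, untwisted identification of $V$ with a tubular neighborhood of $K$.

\subsection{Skein theory at real $q$}

Let $q>1$ be real, and use the Kauffman bracket with $A=\ii q^{-1/4}$. Then $A^{-4}=q$ and a
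trivial loop has value $[2]$. A $0$--framed knot $K$ colored by the $l$th Jones--Wenzl
idempotent has value $J_{K,l+1}(q)$.

Assign to a strand the space $\mathbb C^2$ with orthonormal basis $\xi_1,\xi_2$. Assign to a cup
the vector $q^{1/4}\xi_1\otimes\xi_2+q^{-1/4}\xi_2\otimes\xi_1$, and to a cap its adjoint. The
zigzag and loop relations hold, so tangles act on tensor powers of $\mathbb C^2$. Reflecting a
crossingless diagram gives the adjoint operator. In particular the $l$th Jones--Wenzl idempotent
is an orthogonal projection; call its image $U_l$.

We use the following standard facts \cite{KL,MV}. A skein element from $U_l$ to itself is a
scalar. For $|m-m'|\le l\le m+m'$ with $l+m+m'$ even, there is a trivalent vertex
$Y\colon U_l\to U_m\otimes U_{m'}$. If $\Theta(m,m',l)\ne0$ is the value of the theta graph,
then
\begin{equation}\label{eq:fusion}
Y^*Y=\frac{\Theta(m,m',l)}{[l+1]}\,\id,\qquad
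\id_{U_m\otimes U_{m'}}=\sum_l\frac{[l+1]}{\Theta(m,m',l)}\,YY^*.
\end{equation}
Hence $\|Y\|^2=\Theta(m,m',l)/[l+1]$. A right-handed half twist of two strands colored $n$
multiplies the vertex $U_{2j}\to U_n\otimes U_n$ by
\begin{equation}\label{eq:twist}
t_j=(-1)^jq^{-j(j+1)/2}\,t_0,\qquad\text{where } t_0=(-1)^nA^{-n(n+2)}.
\end{equation}
A negative curl on a strand colored $n$ multiplies it by $t_0$.

In the rest of this section $n$ is fixed, and $O(\cdot)$ refers to $q\to\infty$.

\begin{lemma}\label{lem:clasp}
The clasp acts on $U_n\otimes U_n$ as $\mathsf C=\dfrac{t_0^2}{[n+1]}(\id+E)$, where
$\|E\|=O(q^{-1})$.
\end{lemma}

\begin{proof}
Seen from the side, the clasp is a right-handed full twist on two strands. Fusing these strands
gives
\[
\mathsf C=\sum_{j=0}^n t_j^2\,\frac{[2j+1]}{\Theta(n,n,2j)}\,\mathsf H_j ,
\]
where $\mathsf H_j$ consists of two vertical strands colored $n$, joined by a rung colored $2j$.
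We have $\mathsf H_0=\id$ and $\Theta(n,n,0)=[n+1]$. Tilting the rung writes
$\mathsf H_j=(\id\otimes Y_2^*)(Y_1\otimes\id)$ for vertices $Y_1\colon U_n\to U_n\otimes U_{2j}$
and $Y_2\colon U_n\to U_{2j}\otimes U_n$. So $\|\mathsf H_j\|\le\Theta(n,n,2j)/[n+1]$ by
\eqref{eq:fusion}. The theta values cancel, leaving
\[
\|E\|\le\sum_{j=1}^nq^{-j(j+1)}[2j+1]=O(q^{-1}).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:sum}
We have $J_{M(K),n+1}=\sum_l c_{n,l}\,J_{K,l+1}$, summed over $0\le l\le3n$ with
$l\equiv n\pmod2$, where
\[
c_{n,l}=(-1)^{n+\kappa}\,q^{\kappa(\kappa+1)/2-n(n+3)/2}\bigl(1+O(q^{-1})\bigr),
\qquad \kappa=\kappa(l)=\min\Bigl\{n,\frac{n+l}2\Bigr\}.
\]
\end{proposition}

\begin{proof}
Let $T_{h,l}\colon U_l\to U_n\otimes U_{2h}\to U_n^{\otimes3}$ be the composite of two vertices,
scaled to be an isometry. It exists when $l\equiv n\pmod 2$ and $|n-l|/2\le h\le\kappa(l)$. By
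\eqref{eq:fusion}, $\sum_{h,l}T_{h,l}T_{h,l}^*=\id$. Insert this identity into the colored
pattern. The crossing multiplies $T_{h,l}$ by $t_h^{-1}$. Sliding $T_{h,l}^*$ around $V$ leaves
the core of $V$ colored $l$, times the scalar
\[
T_{h,l}^*(\mathsf C\otimes\id)T_{h,l}=\frac{t_0^2}{[n+1]}\bigl(1+O(q^{-1})\bigr);
\]
the estimate is Lemma~\ref{lem:clasp}. The diagram has writhe $-3$, so we correct the framing by
$t_0^{-3}$. By \eqref{eq:twist},
\[
c_{n,l}=\frac{t_0^{-2}}{[n+1]}\sum_{h=|n-l|/2}^{\kappa(l)}(-1)^hq^{h(h+1)/2}
\bigl(1+O(q^{-1})\bigr).
\]
The term $h=\kappa(l)$ dominates, and $t_0^{-2}=(-1)^nq^{-n(n+2)/2}$.
\end{proof}

\section{The maximum degree}\label{sec:degree}

The maximum degree of a Laurent polynomial is its growth exponent as $q\to\infty$. The $l$th
term of Proposition~\ref{prop:sum} has growth exponent
\begin{equation}\label{eq:D}
D(l)=\tfrac12\kappa(\kappa+1)-\tfrac12n(n+3)+d_+[J_{K,l+1}].
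\end{equation}
Thus $d_+[J_{M(K),n+1}]\le\max D$, with equality when the maximum is attained only once.

Assume (H), fix $i$, and put $s=4a_i$. Let $n$ be large with $n+1\equiv i\pmod2$. Every color
$l+1$ in the sum has the parity of $i$. So there is an $l_0$, independent of $n$, such that
\begin{equation}\label{eq:inc}
D(l)-D(l-2)=
\begin{cases}
n/2+O(1) & (2\le l<l_0),\\
sl+2b_i+(n+l)/2 & (l_0\le l\le n),\\
sl+2b_i & (n<l\le3n).
\end{cases}
\end{equation}
From now on $O(1)$ denotes a quantity bounded independently of $n$.

\begin{proposition}\label{prop:degree}
Assume \textup{(H)} and $s=4a_i>-1$. For large $N\equiv i\pmod 2$,
\[
d_+[J_{M(K),N}]=
\begin{cases}
\delta_K(3N-2)-N+1 & (s>0),\\
\delta_K(N)-N+1 & (s\le0).
\end{cases}
\]
In particular, the quadratic and linear coefficients $a_M,b_M$ of $\delta_{M(K)}$ satisfy
\begin{equation}\label{eq:coeff}
4a_M(N)=\sigma(s),\qquad 2b_M(N)=2w(s)b_i-\eta(s).
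\end{equation}
\end{proposition}

\begin{proof}
Put $n=N-1$. For $0\le l\le n$ we have $sl+(n+l)/2\ge n\min\{\frac12,1+s\}$. So the first two
lines of \eqref{eq:inc} are positive for large $n$. The third line is positive if $s>0$. It is
negative if $s<0$, and also if $s=0$, since then $b_i<0$. Hence $D$ has a unique maximum, at
$l=3n$ if $s>0$ and at $l=n$ otherwise. In both cases $\kappa=n$, so
$D(l)=\delta_K(l+1)-n$. Expanding in $N$ gives \eqref{eq:coeff}.
\end{proof}

\section{Essential surfaces in the exterior of the pattern}

Let $X=V-\Int N(k)$ and $X_0=V-\Int N(k_1\cup k_2)$. Both are irreducible, because each of
$k,k_1,k_2$ has nonzero winding number. Slopes and sheets on $\partial V$ refer to the meridian
and longitude of $V$. The \emph{frontier} of a surface is the frontier of its regular
neighborhood. It is orientable, with the same slopes, twice as many sheets, and twice the Euler
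characteristic.

\begin{proposition}\label{prop:surface}
For each rational $s$ there are an integer $\beta>0$ and a surface $S\subset X$ such that:
\begin{itemize}
\item the frontier of $S$ is essential, and $\chi(S)=-\eta(s)\beta$;
\item on $\partial V$, the surface $S$ has slope $s$ and $w(s)\beta$ sheets;
\item on $\partial N(k)$, it has slope $\sigma(s)$ and $\beta$ sheets.
\end{itemize}
\end{proposition}

We prove this here for $s>-1$, and in Section~\ref{sec:low} for $s\le-1$. We use three standard
facts about compact orientable irreducible $3$--manifolds bounded by tori; see \cite{Hat}.
\begin{itemize}
\item[(T1)] A connected orientable incompressible surface with $\chi<0$ is
boundary-incompressible.
\item[(T2)] If an incompressible torus cuts a surface into essential surfaces on its two sides,
then the frontier of the surface is essential. So is the surface itself, if it is orientable.
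\item[(T3)] Fibers of fibrations over the circle are essential. In a Seifert fibered manifold,
so are the vertical annuli over essential arcs of the base orbifold.
\end{itemize}

\subsection{Plumbing}

Let $S_0\subset X_0$ have $\beta>0$ sheets at each of $k_1$ and $k_2$. Extend it radially into
$N(k_1\cup k_2)$, so that $\beta$ sheets meet along each component. If $S_0$ contains $\tau$, we
can count the half twists of $B$ relative to the strip of $S_0$ along $\tau$.

\begin{lemma}\label{lem:plumb}
Let $S_0\supset\tau$ be as above and essential, with slopes $r_1,r_2$ at $k_1,k_2$. Assume that
each of its components has $\chi\le0$ and meets $k_2$, and that $B$ makes $m\in\{2,3\}$ half
twists relative to $S_0$. Then there is a surface $S\subset X$ with essential frontier and with
$\chi(S)=\chi(S_0)-\beta$. It agrees with $S_0$ on $\partial V$, and at $k$ it has $\beta$ sheets
and slope $r_1+r_2$.
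\end{lemma}

\begin{proof}
Push $B$ off $S_0$ to one side, so that its core and $\tau$ cobound a disk $\Delta$. Take
$\beta$ parallel copies of $B$, with their long edges on $k$. At each end, join them without
intersections to the $\beta$ sheets of $S_0$. The part of the result in $X$ is $S$. It has
$\beta$ sheets at $k$, and $\chi(S)=\chi(S_0)-\beta$.

\smallskip\noindent\emph{The slope.}
Orient $k_1$ and $k_2$ compatibly with $k$. Let $c=S\cap\partial N(k)$ and
$c_0=S_0\cap\partial N(k_1\cup k_2)$, oriented in the same direction as these knots. Then $c$
arises from $c_0$ by surgery along bands that miss $k$, and $B$ misses $c_0$. Therefore
\[
\lk(c,k)=\lk(c_0,k)=\lk(c_0,k_1\cup k_2)=\beta(r_1+r_2).
\]

\smallskip\noindent\emph{The complement.}
Cut $V$ open along the extended surface $S_0$ to get $Z_0$. Shrink the annuli of $\partial Z_0$
that lie in $\partial V$ to their cores. Together with the curves coming from $k_1\cup k_2$,
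these cores form a system $\Gamma_0$ that cuts $\partial Z_0$ into the frontier $R_0$ of $S_0$.
Define $Z$, $\Gamma$ and $R$ from $S$ in the same way. No disk in $Z_0$ compresses $R_0$. Also,
no disk in $Z_0$ has boundary crossing $\Gamma_0$ exactly once. Such a disk would be a
boundary-compression along an arc joining different components of $\partial R_0$.

Let $\mathcal D\subset Z$ consist of $\Delta$ and a cross-sectional disk of each of the
$\beta-1$ layers between the copies of $B$. Cut $Z$ along $\mathcal D$. Each disk leaves two
scars on the boundary, and we collapse each scar to a vertex. We claim that the result is $Z_0$,
and that $\Gamma$ becomes the graph
\[
G=\Gamma_0\quad(m=2),\qquad\qquad G=\Gamma_0\cup\tau\quad(m=3),
\]
with all vertices on $\Gamma_0$. Here $\tau$ lies in the copy of $S_0$ facing $\Delta$.

Indeed, each half of a cut layer retracts into the wedge between two adjacent sheets of $S_0$,
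and leaves a bivalent vertex on $\Gamma_0$. Removing the bands and cutting along $\Delta$
removes from $Z_0$ a ball that meets $\partial Z_0$ in a disk neighborhood of $\tau$. This
changes $\Gamma_0$ only inside that disk, where the new arcs are as follows. The two edges of
$B$ are helices on a tube around its core. Traveling from $k_1$ to $k_2$, they pass through
$\Delta$ a total of $m$ times, alternately and always in the same direction. So their two
initial arcs end on one scar of $\Delta$, and restore $\Gamma_0$ at $k_1$. Their two final arcs
start on the other scar, and restore $\Gamma_0$ at $k_2$. The remaining $m-2$ arcs join the two
scars. This proves the claim.

\smallskip\noindent\emph{Incompressibility.}
Suppose that $R$ has a compressing disk in $Z$, and choose one, $Q$, for which
$Q\cap\mathcal D$ has the fewest components. Call the components of
$\partial\mathcal D-\Gamma$ \emph{sides}. The intersection contains no circle, and no arc with
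both ends on one side. Otherwise surgery of $Q$ along an innermost circle, or an outermost such
arc, of $\mathcal D$ would give a compressing disk with fewer intersections.

If $Q$ misses $\mathcal D$, then $\partial Q$ bounds a disk in $R_0$. This disk misses $G$,
since both $\partial Q$ and $\Gamma_0$ avoid its interior, $\partial Q$ misses $\tau$ when
$m=3$, and $\tau$ ends on $\Gamma_0$. So the disk lies in $R$, a contradiction.

Otherwise an outermost arc of $Q$ cuts off a disk, which becomes a disk in $Z_0$. Its boundary
meets $G$ only at one vertex, where it passes from one corner to a different corner. If these
corners are on opposite sides of $\Gamma_0$, the boundary crosses $\Gamma_0$ exactly once. If
they are on the same side, then $m=3$, and the boundary can be pushed to a curve in $R_0$ that
crosses $\tau$ exactly once. Such a curve is essential in $R_0$. Both cases are impossible.

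On its other side $R$ is the horizontal boundary of an $I$--bundle over $S$, so $R$ is
incompressible in $X$. Every component of $S$ contains a band, and so has $\chi<0$. By (T1), $R$
is essential.
\end{proof}

\subsection{Slopes and Euler characteristics}\label{sub:construct}

The torus $|z|=2$ splits $X_0$ into two pieces. The outer piece is $W=P\times\R/2\pi\Z$, where
$P$ is the pair of pants bounded by $|z+5|=1$, $|z|=2$ and $|z|=8$. The inner piece is a cable
space $C$. It is Seifert fibered by the action
\begin{equation}\label{eq:action}
\psi\cdot(z,\theta)=(e^{-\ii\psi}z,\ \theta+2\psi).
\end{equation}
The base orbifold is an annulus with one cone point of order $2$, and has Euler characteristic
$-\frac12$. The regular fiber has slope $-2$ on $\partial N(k_2)$.

\begin{proof}[Proof of Proposition~\ref{prop:surface} for $s>-1$]
Choose $\beta>0$ with $s\beta\in\Z$, and put
\[
(u,v,\alpha)=(\beta,\,2\beta,\,3s\beta)\ \text{ if } s>0,\qquad
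(u,v,\alpha)=(-\beta,\,2\beta,\,s\beta)\ \text{ if } -1<s\le0 .
\]
All angles below are taken modulo $2\pi$.

\smallskip\noindent\emph{The surface in $W$.}
Choose a smooth map $g\colon P\to\R/2\pi\Z$ that vanishes on $\tau\cap P$, and that equals
$u\arg(z+5)$, $v\arg z$ and $(u+v)\arg z$ near the three boundary circles, respectively. If
$u<0$, choose it so that $0$ is a regular value and $g^{-1}(0)$ consists of $v$ arcs starting on
$|z|=2$. Of these, $\beta$ arcs end on $|z+5|=1$ and the others end on $|z|=8$. Let
\[
S_W=\{g(z)-\alpha\theta=0\}.
\]
For $\alpha\ne0$ this is a fiber of a fibration over the circle, and it covers $P$ with degree
$|\alpha|$. For $\alpha=0$ it is a union of essential vertical annuli. In both cases it is
essential and $\chi(S_W)=-|\alpha|$. It has $\beta$ sheets of slope $\alpha/u$ at $k_1$. On
$\partial V$ it has $u+v=w(s)\beta$ sheets of slope $\alpha/(u+v)=s$.

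\smallskip\noindent\emph{The surface in $C$.}
Let $\rho\colon[0,2]\to[0,1]$ be smooth, equal to $1$ on $[0,\frac32]$ and to $0$ near $2$. Put
\[
\phi=\beta\arg\bigl(z^2-\rho(|z|)e^{-\ii\theta}\bigr)-\alpha\theta,\qquad S_C=\{\phi=0\}.
\]
The action \eqref{eq:action} changes $\phi$ by $-2(\alpha+\beta)\psi$, and $\alpha+\beta>0$. So
$\phi$ is a fibration, and $S_C$ is essential. It covers the base orbifold with degree
$2(\alpha+\beta)$, whence $\chi(S_C)=-(\alpha+\beta)$. On $\partial N(k_2)$, the map $\phi$ has
degree $\beta$ on the meridian $\mu$ and degree $-2(\alpha+\beta)$ on the fiber $\lambda-2\mu$.
So it has degree $-2\alpha$ on the longitude $\lambda$. Hence $S_C$ has $\beta$ sheets of slope
$2\alpha/\beta$ at $k_2$.

\smallskip\noindent\emph{The twisting.}
The two defining functions agree at $|z|=2$. By (T2), their common zero set $S_0=S_W\cup S_C$ is
essential. It contains $\tau$, and each component has $\chi\le0$ and meets $k_2$. Along $\tau$,
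the gradient of the defining function is normal to $S_0$. On $\tau\cap C$ its $y$--component is
$2\beta x/(x^2-\rho)<0$, and on $\tau\cap W$ it is $(0,g_y,-\alpha)$.

If $s\le0$, then $g_y<0$ on all of $\tau\cap W$, since $0$ is a regular value of $g$. So the
strip of $S_0$ along $\tau$ is flat in the blackboard, and $m=2$. If $s>0$, then $g_y$ passes
from positive to negative as $x$ increases, while $-\alpha<0$. So the normal turns from
$+\partial_y$ through $-\partial_\theta$ towards $-\partial_y$. This is a left-handed half
twist. The full twist of $B$ is right-handed, so $m=3$.

\smallskip
Lemma~\ref{lem:plumb} now gives a surface $S$ with slope $\alpha/u+2\alpha/\beta$ at $k$ and
with $\chi(S)=-|\alpha|-\alpha-2\beta$. These equal $9s$ and $-(6s+2)\beta$ if $s>0$. They equal
$s$ and $-2\beta$ if $s\le0$.
\end{proof}

\section{The Slope Conjecture and the Strong Slope Conjecture}\label{sec:proof}

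\begin{proof}[Proof of Theorem~\ref{thm:main}]
The unknot has $b(n)=\frac12$, so (H) implies that $K$ is nontrivial. Hence $\partial V$ is
incompressible in $E(M(K))=E(K)\cup X$.

Let $F\subset E(K)$ be essential, with $\nu$ sheets of slope $s=4a_i$. Take $S$ from
Proposition~\ref{prop:surface}, and let $R$ be its frontier. Then $2w(s)\beta$ copies of $F$ and
$\nu$ copies of $R$ have the same slope and the same number of sheets on $\partial V$. Glue
them, and let $F'$ be the frontier of the union. By (T2), $F'$ is essential in $E(M(K))$. It has
$\nu'=4\beta\nu$ sheets of slope $\sigma(s)$, and
\begin{equation}\label{eq:glue}
\frac{\chi(F')}{\nu'}=\frac{2w(s)\beta\,\chi(F)+\nu\,\chi(R)}{2\beta\nu}
=w(s)\,\frac{\chi(F)}{\nu}-\eta(s).
\end{equation}

By \eqref{eq:coeff}, every Jones slope of $M(K)$ is $\sigma(4a_i)$ for some $i$. If $4a_i$ is a
boundary slope of $K$, then $F'$ shows that $\sigma(4a_i)$ is a boundary slope of $M(K)$. This
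proves (1).

For (2), the Strong Slope Conjecture for $K$ lets us choose $i$, without changing $a_i$, so that
$K$ satisfies $SS(i)$. Take $F$ with $\chi(F)/\nu=2b_i$. Then \eqref{eq:glue} and
\eqref{eq:coeff} give $\chi(F')/\nu'=2b_M(N)$ for $N\equiv i\pmod2$. So $M(K)$ satisfies
$SS(N)$.
\end{proof}

\section{Jones slopes at most $-1$}\label{sec:low}

Throughout this section $s\le-1$ and $w=w(s)\in(0,1]$, so that $2sw=-(1+w)$.

\subsection{The surface}

\begin{proof}[Proof of Proposition~\ref{prop:surface} for $s\le-1$]
Choose $\beta>0$ with $(1-w)\beta\in4\Z$, and put $u=-\beta$, $v=(1+w)\beta$ and $\alpha=-v/2$.
Define $S_W$ as in Subsection~\ref{sub:construct}. It has $w\beta$ sheets of slope $s$ on
$\partial V$, and $\beta$ sheets of slope $(1+w)/2$ at $k_1$. It meets $|z|=2$ in $v/2$ fibers
of \eqref{eq:action}.

Let $S_C$ be a disjoint union of essential vertical annuli of two kinds. There are $v/2$ annuli
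joining these fibers to $\partial N(k_2)$, one of which contains $\tau\cap C$. There are
$(1-w)\beta/4$ annuli lying over arcs that leave $\partial N(k_2)$, go around the cone point,
and return. Thus $S_C$ has $\beta$ sheets of slope $-2$ at $k_2$.

The union $S_0=S_W\cup S_C$ is orientable, hence essential by (T2). Each component has
$\chi\le0$ and meets $k_2$. Along $\tau$ it is transverse to $\partial_y$, so $m=2$.
Lemma~\ref{lem:plumb} gives a surface of slope $(1+w)/2-2=\sigma(s)$ at $k$, with Euler
characteristic $-v/2-\beta=-\eta(s)\beta$.
\end{proof}

\subsection{The degree}

Assume (H) and $s=4a_i\le-1$. For $N=n+1\equiv i\pmod2$, put $l^*=w(n+4b_i)$. Call $N$
\emph{tied} if $l^*$ is an integer congruent to $n$ modulo $2$.

\begin{proposition}\label{prop:low}
For large $N\equiv i\pmod 2$,
\[
d_+[J_{M(K),N}]\le\tfrac14\sigma(s)N^2+\tfrac12\bigl(2wb_i-\eta(s)\bigr)N+O(1),
\]
with equality if $N$ is not tied.
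\end{proposition}

\begin{proof}
In \eqref{eq:inc} the first line is positive and the third is negative. The second equals
$(l^*-l)/(2w)$, and $l^*\le n$. So $D$ is maximal at the largest $l\le l^*$ with
$l\equiv n\pmod 2$. This maximum is unique unless $N$ is tied, in which case it is attained at
$l^*$ and at $l^*-2$.

For $l_0\le l\le n$, formula \eqref{eq:D} is a quadratic polynomial in $l$. Its vertex is
$l^*-1$, and its leading coefficient does not depend on $n$. Both the maximizing $l$ and $wN-1$
lie within a bounded distance of the vertex. Substituting $l=wN-1$ therefore gives
\[
\max D=\Bigl(\frac{(1+w)^2}8-\frac12+\frac{sw^2}4\Bigr)N^2
+\Bigl(wb_i-\frac{w+3}4\Bigr)N+O(1).
\]
Since $2sw=-(1+w)$, the coefficient of $N^2$ is $(w-3)/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
The argument of Section~\ref{sec:proof} needs only two facts for each $i$. The first equation
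of \eqref{eq:coeff} must hold for all $N\equiv i\pmod 2$, and the second for some such $N$. When
$4a_i>-1$, both follow from Proposition~\ref{prop:degree}. So let $s=4a_i\le-1$.

If $N$ is tied, then $sl^*+2b_i+(n+l^*)/2=0$, which forces $2b_ir_i\in\Z$. So under (a) no $N$
is tied, and Proposition~\ref{prop:low} gives \eqref{eq:coeff} for all $N\equiv i\pmod2$.

Under (b) we have $0<w<1$. Replacing $N$ by $N+2$ changes $l^*$ by $2w$, so $N$ and $N+2$ are
not both tied. Some residue class modulo the period of $\delta_{M(K)}$ therefore contains
infinitely many untied $N\equiv i\pmod2$. Both equations of \eqref{eq:coeff} hold for these $N$.
By (b), the first then holds for all $N\equiv i\pmod 2$.
\end{proof}

\begin{remark}\label{rem:gap}
Case (1) in the proof of \cite[Proposition~3.1]{BMT} maximizes over the fusion index, our $h$,
by setting it equal to $n$ for each fixed $l$. This is not allowed when $l<n$, because
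$h\le(n+l)/2$. By \eqref{eq:inc}, the omitted terms with $l<n$ are harmless when $s>-1$. When
$s\le-1$ we have $D(n-2)\ge D(n)$, so $l=n$ is not the unique maximum.

For $s<-1$, Proposition~\ref{prop:low} shows that the largest Jones slope of $M(K)$ on the
parity class of $i$ is
\[
\sigma(s)=s+\frac{(1-w)^2}{2w}>s,
\]
whereas \cite[Proposition~3.2]{BMT} gives $s$. With the corrected slope, a surface realizing
$SS(i)$ for $K$ does extend, after taking parallel copies, to one with the slope and Euler
characteristic required for $M(K)$. So the anomaly in \cite[Addendum~6.2]{BMT} disappears.
\end{remark}

\begin{remark}
For tied $N$, the coefficients $c_{n,l^*}$ and $c_{n,l^*-2}$ have opposite leading signs. The
two top terms therefore cancel exactly when $J_{K,l^*+1}$ and $J_{K,l^*-1}$ have the same
leading coefficient. The degree of $J_{M(K),N}$ then depends on lower order terms of the colored
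Jones polynomials of $K$, about which (H) says nothing. This is the obstacle to removing the
extra assumption from Theorem~\ref{thm:low}. Cancellations of this kind are studied for other
knots in \cite{LV}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BMT} K.~L. Baker, K. Motegi and T. Takata,
\emph{The Strong Slope Conjecture and crossing numbers for Mazur doubles of knots},
arXiv:2204.05725.

\bibitem{BMTc} K.~L. Baker, K. Motegi and T. Takata,
\emph{The Strong Slope Conjecture for cablings and connected sums},
New York J. Math. \textbf{27} (2021), 676--704.

\bibitem{BMTw} K.~L. Baker, K. Motegi and T. Takata,
\emph{The Strong Slope Conjecture for twisted generalized Whitehead doubles},
Quantum Topol. \textbf{11} (2020), 545--608.

\bibitem{BFK} D. Bullock, C. Frohman and J. Kania-Bartoszy\'nska,
\emph{The Yang--Mills measure in the Kauffman bracket skein module},
Comment. Math. Helv. \textbf{78} (2003), 1--17.

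\bibitem{EHS} M. Elhamdadi, M. Hajij and M. Saito,
\emph{Twist regions and coefficients stability of the colored Jones polynomial},
arXiv:1605.04972.

\bibitem{FH} W. Floyd and A. Hatcher,
\emph{The space of incompressible surfaces in a $2$--bridge link complement},
Trans. Amer. Math. Soc. \textbf{305} (1988), 575--599.

\bibitem{FKP} D. Futer, E. Kalfagianni and J. Purcell,
\emph{Slopes and colored Jones polynomials of adequate knots},
Proc. Amer. Math. Soc. \textbf{139} (2011), 1889--1896.

\bibitem{Gab} D. Gabai,
\emph{The Murasugi sum is a natural geometric operation},
Contemp. Math. \textbf{20} (1983), 131--143.

\bibitem{Gdeg} S. Garoufalidis,
\emph{The degree of a $q$--holonomic sequence is a quadratic quasi-polynomial},
Electron. J. Combin. \textbf{18} (2011), no.~2.

\bibitem{Gslope} S. Garoufalidis,
\emph{The Jones slopes of a knot},
Quantum Topol. \textbf{2} (2011), 43--69.

\bibitem{GL} S. Garoufalidis and T.~T.~Q. L\^e,
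\emph{The colored Jones function is $q$--holonomic},
Geom. Topol. \textbf{9} (2005), 1253--1293.

\bibitem{Hat} A. Hatcher,
\emph{Notes on basic $3$--manifold topology}, lecture notes, Cornell University.

\bibitem{HS} J. Hoste and P.~D. Shanahan,
\emph{Computing boundary slopes of $2$--bridge links},
Math. Comp. \textbf{76} (2007), 1521--1545.

\bibitem{KT} E. Kalfagianni and A.~T. Tran,
\emph{Knot cabling and the degree of the colored Jones polynomial},
New York J. Math. \textbf{21} (2015), 905--941.

\bibitem{KL} L.~H. Kauffman and S.~L. Lins,
\emph{Temperley--Lieb recoupling theory and invariants of $3$--manifolds},
Ann. of Math. Stud. 134, Princeton University Press, 1994.

\bibitem{Lee} C.~R.~S. Lee,
\emph{Stable Khovanov homology and volume}, arXiv:2307.09903.

\bibitem{LV} C.~R.~S. Lee and R. van der Veen,
\emph{Cancellations in the degree of the colored Jones polynomial}, arXiv:2006.01303.

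\bibitem{MV} G. Masbaum and P. Vogel,
\emph{$3$--valent graphs and the Kauffman bracket},
Pacific J. Math. \textbf{164} (1994), 361--381.

\bibitem{Oz} M. Ozawa,
\emph{Essential state surfaces for knots and links},
J. Aust. Math. Soc. \textbf{91} (2011), 391--404.

\end{thebibliography}

\end{document}
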